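\documentclass[aps,preprint]{revtex4-2}
\usepackage{amsmath}
\begin{document}
\title{Exact $d$-wave superconducting ground state of a generalized $t-J$ model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find the exact ground state of a generalized $t-J$ model on the square lattice, which contains a three-site hopping and a nearest-neighbor density interaction. On periodic clusters whose wave vectors avoid the nodal lines, we prove that the ground state is unique for every even number of particles, down to two holes. It is the nearest-neighbor resonating-valence-bond state with $d_{x^2-y^2}$ pairing. In the thermodynamic limit this ground state has off-diagonal long-range order for every doping $0<x<1$, with an explicit lower bound. The couplings are fine tuned and differ from those fitted to the cuprates.
\end{abstract}
\maketitle

\par The evidence for superconductivity in realistic $t-J$ models is numerical. Batista and Aligia \cite{ba} diagonalized a $4\times4$ cluster with a three-site hopping $t''>0$. At doping $x=0.25$ they found large $d$-wave correlations and a large overlap with a simple resonating-valence-bond (RVB) state \cite{and}. Much larger systems have since been studied for the $t-t'-J$ model \cite{dmrg}, for the Hubbard model \cite{xu}, and with doped RVB trial functions \cite{poil}, but these calculations require an extrapolation in size. In this Letter we show that for a particular choice of the three-site terms the overlap with an RVB state is exactly one, and we prove off-diagonal long-range order (ODLRO) \cite{yang} of this ground state in the thermodynamic limit.

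\par Exact RVB ground states are known on decorated lattices \cite{bg}, and for dilute holes on lattices of tetrahedra \cite{gli}. Tanaka obtained a unique pairing ground state in a model without spin-rotation symmetry \cite{tan1}. The closest earlier work is his later study \cite{tan2} of a spin-rotation-invariant Hamiltonian with Cu and O orbitals. He showed that the $d$-wave RVB state considered below is one of its ground states, and proved ODLRO for $x>8/9$. Uniqueness was left as an open problem. Diehl, Yi, Daley and Zoller \cite{diehl} constructed a Hamiltonian for the $d$-wave BCS state with double occupancy allowed, and supported uniqueness by symmetry arguments and small-size numerics. The operators $T^a_i$ below are theirs, restricted to the $t-J$ Hilbert space, and the conditions they impose also follow from those of Ref.~\cite{tan2}. We add the one-band three-site model that results, a proof of uniqueness, and ODLRO of its ground state at all dopings.

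\par We work on a periodic square-lattice cluster of $L$ sites, with $N$ particles and no double occupancy. The operator $c^\dagger_{i\sigma}$ creates a particle at a vacant site $i$ and gives zero if $i$ is occupied. The Hamiltonian is
\begin{equation}
H=-\sum_{i}\sum_{j\neq l}\sum_\sigma g^*_{ij}g_{il}\,c^\dagger_{l\sigma}c_{j\sigma}
\Big(\frac32 n_i-2\,{\bf S}_i\cdot{\bf S}_j\Big)
+3\sum_{ij}|g_{ij}|^2n_i(1-n_j).
\label{H}
\end{equation}
Here $g_{ij}=g(j-i)$ is a nonzero even function of finite range with $g(0)=0$, and the cluster is large compared with this range. Our main case is $g=f$, where $f(\pm\hat{\bf x})=1$, $f(\pm\hat{\bf y})=-1$, and $f=0$ otherwise. Then $H$ conserves charge and spin, and is invariant under time reversal and all lattice symmetries.

\par The three-site term of Ref.~\cite{ba} is $t''c^\dagger_{l\sigma}c_{j\sigma}(n_i/2-2{\bf S}_i\cdot{\bf S}_j)$. For $g=f$, Eq.~(\ref{H}) contains it with $t''=1$ for hops that turn a corner, which is the sign advocated there, and with $t''=-1$ for straight hops. It also contains a density-assisted hopping and a nearest-neighbor attraction. The terms $t$ and $J$ are absent, and we return to them at the end.

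\par The model can be solved because it is a sum of squares:
\begin{equation}
H=\sum_{i}\sum_{a=x,y,z}T^{a\dagger}_iT^a_i,\qquad
T_i^a=\sum_{\alpha\beta}d^\dagger_{i\alpha}\sigma^a_{\alpha\beta}c_{i\beta},\qquad
d^\dagger_{i\alpha}=\sum_jg_{ij}c^\dagger_{j\alpha}.
\label{sq}
\end{equation}
To check this, use $\sum_a\sigma^a_{\alpha\beta}\sigma^a_{\gamma\lambda}=2\delta_{\alpha\lambda}\delta_{\beta\gamma}-\delta_{\alpha\beta}\delta_{\gamma\lambda}$. Since $c_{j\beta}c^\dagger_{j\gamma}=\delta_{\beta\gamma}(1-n_j)$, the terms in which a particle goes from $i$ to $j$ and back give $3|g_{ij}|^2n_i(1-n_j)$. Those in which one particle goes from $i$ to $l$ and another from $j\ne l$ to $i$ give $-g^*_{ij}g_{il}\sum_\sigma c^\dagger_{l\sigma}c_{j\sigma}(2n_i-P_{ij})$, where $P_{ij}=n_in_j/2+2{\bf S}_i\cdot{\bf S}_j$ exchanges the two spins. Thus $H\geq0$, and $H\Psi=0$ if and only if, for all $i$,
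\begin{equation}
d^\dagger_{i\downarrow}c_{i\uparrow}\Psi=0,\qquad
d^\dagger_{i\uparrow}c_{i\downarrow}\Psi=0,\qquad
d^\dagger_{i\uparrow}c_{i\uparrow}\Psi=d^\dagger_{i\downarrow}c_{i\downarrow}\Psi .
\label{cond}
\end{equation}

\par Let $b^\dagger_{ij}=(c^\dagger_{i\uparrow}c^\dagger_{j\downarrow}-c^\dagger_{i\downarrow}c^\dagger_{j\uparrow})/\sqrt2$ create a singlet. These operators commute with each other, and the product of two that share a site vanishes. The RVB state with $N=2m$ particles is
\begin{equation}
\psi_m=\frac{(\Delta^\dagger)^m}{m!}|0\rangle,\qquad
\Delta^\dagger=\frac12\sum_i\Delta_i^\dagger,\qquad
\Delta_i^\dagger=\sum_jg_{ij}b^\dagger_{ij}.
\label{rvb}
\end{equation}
Its amplitude on the configuration with up spins on a set $X$ and down spins on a disjoint set $Y$ is $\pm2^{-m/2}\det g_{XY}$. We write $W_m=\|\psi_m\|^2$ and $r_m=W_{m+1}/W_m$, and denote normalized averages in $\psi_m$ by $\langle\cdots\rangle_m$. The pair correlation function is $C(i,j)=\langle\Delta_i^\dagger\Delta_j\rangle_m$. For $g=f$, the $d$-wave susceptibility of Ref.~\cite{ba} is $\chi^d_{sup}=L^{-1}\sum_{i<j}C(i,j)$.

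\par We call a bipartite periodic cluster {\it admissible} if its only allowed wave vectors with $\cos q_x=\cos q_y$ are $(0,0)$ and $(\pi,\pi)$. For every even $\ell\geq4$, the $\ell\times(\ell+2)$ rectangle is admissible, and so is the square with periods $(\ell+1,1)$ and $(-1,\ell+1)$. In both cases $q_x=\pm q_y$ forces $\ell q_x$ and $(\ell+2)q_x$ to be multiples of $2\pi$. Our results are the following.

\par {\bf (A)} {\it Let $g=f$, let the cluster be admissible, and let $1\leq N\leq L-2$. For $N=2m$ the ground state of $H$ is unique, has zero energy, and is $\psi_m$. For odd $N$ the ground-state energy is positive.}

\par {\bf (B)} {\it For any $g$, take rectangular or square clusters whose sides tend to infinity, with $2m/L\to1-x$ and $0<x<1$. Then $\psi_m$ is a ground state of $H$. If $\Delta_i$ and $\Delta_j$ act on disjoint sets of sites,
\begin{equation}
C(i,j)=r_m\,\langle n_in_j\rangle_{m+1}.
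\label{ident}
\end{equation}
Moreover, with $G=\sum_j|g_{ij}|^2$,
\begin{equation}
\Gamma^{-1/x}\leq\liminf r_m\leq\limsup r_m\leq\frac{Gx}{1-x},
\label{bounds}
\end{equation}
where the constant $\Gamma$ depends only on $g$. For $g=f$, $\Gamma=5$ and $G=4$.}

\par Since $\sum_{ij}\langle n_in_j\rangle_{m+1}=(2m+2)^2$, and only $O(L)$ pairs of sites are excluded from Eq.~(\ref{ident}), the unique ground state found in (A) satisfies
\begin{equation}
\liminf_{L\to\infty}\frac{\chi^d_{sup}}{L}\geq\frac12(1-x)^2\,5^{-1/x}>0 .
\label{chi}
\end{equation}
For $x<1/2$ there is also a bound at each distance. From $n_in_j\geq n_i+n_j-1$ we get $C(i,j)\geq(1-2x)5^{-1/x}-o(1)$, uniformly over the pairs allowed in Eq.~(\ref{ident}). At $x=0.25$ this bound is $8\times10^{-4}$. We do not expect these constants to be sharp.

\par We first show that $H\psi_m=0$. Let $\psi_m^{(i)}$ be the state (\ref{rvb}) built without the bonds that touch $i$. Since $(\Delta_i^\dagger)^2=0$,
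\begin{equation}
\psi_m=\psi^{(i)}_m+\Delta_i^\dagger\psi^{(i)}_{m-1},\qquad
\Delta_i^\dagger=(c^\dagger_{i\uparrow}d^\dagger_{i\downarrow}-c^\dagger_{i\downarrow}d^\dagger_{i\uparrow})/\sqrt2 .
\label{split}
\end{equation}
Hence $\sqrt2\,c_{i\uparrow}\psi_m=d^\dagger_{i\downarrow}\psi^{(i)}_{m-1}$ and $\sqrt2\,c_{i\downarrow}\psi_m=-d^\dagger_{i\uparrow}\psi^{(i)}_{m-1}$. The $d^\dagger_{i\sigma}$ still anticommute when double occupancy is forbidden, so Eqs.~(\ref{cond}) hold.

\par To prove (A) we must show that Eqs.~(\ref{cond}) have no other solution. Call the sublattices $A$ and $B$. For $X\subset A$, let $V_X$ be the space of functions on $B$ spanned by the rows $g_{i\,\cdot}$ with $i\in X$. We use two facts.
\begin{itemize}
\item[(a)] The entries of every vector of $V_X$ add up to zero, because $\sum_\delta f(\delta)=0$.
\item[(b)] $\dim V_X=|X|$ if $X\neq A$, and $\dim V_A=L/2-1$. Indeed, the eigenvalues of $g$ are $2\cos q_x-2\cos q_y$, so on an admissible cluster its only null vectors supported on one sublattice are the constants.
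\end{itemize}
The same facts hold with $A$ and $B$ interchanged. The proof has four steps.

\par (i) Each $T_i^a$ transfers one particle from the sublattice of $i$ to the other. The components of a solution with definite particle numbers $N_A,N_B$ are therefore solutions separately. Take a nonzero component $\Psi$, and assume by symmetry that $N_A\geq N_B$. Write
\[
\Psi=\sum_{X}\sum_s\Big(\prod_{i\in X}c^\dagger_{is_i}\Big)\phi_{X,s},
\]
where $X\subset A$ has $N_A$ sites taken in a fixed order, $s$ is a spin configuration on $X$, and $\phi_{X,s}$ is a state of $N_B$ particles on $B$. For $i\in A$, Eqs.~(\ref{cond}) do not mix different sets $X$. If $s$ and $s'$ differ only at $i\in X$, with $s_i=\,\uparrow$ and $s_i'=\,\downarrow$, they read
\begin{equation}
d^\dagger_{i\downarrow}\phi_{X,s}=0,\qquad
d^\dagger_{i\uparrow}\phi_{X,s'}=0,\qquad
d^\dagger_{i\uparrow}\phi_{X,s}=d^\dagger_{i\downarrow}\phi_{X,s'}.
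\label{comp}
\end{equation}
Fix any $X$ that occurs in $\Psi$. Among the $s$ with $\phi_{X,s}\neq0$ choose one with the largest number of up spins, and call the corresponding state $\phi$. Then
\begin{equation}
d^\dagger_{i\downarrow}\phi=0\quad\mbox{for all } i\in X.
\label{kill}
\end{equation}
If the spin at $i$ is up, this is the first of Eqs.~(\ref{comp}). If it is down, this is the third, because the component with one more up spin vanishes.

\par (ii) Decompose $\phi=\sum_U(\prod_{j\in U}c^\dagger_{j\uparrow})\eta_U$ according to the set $U\subset B$ of its up spins. Each $\eta_U$ is a state of $N_B-|U|$ ordinary spinless fermions on $B\setminus U$. By Eq.~(\ref{kill}), it is annihilated by the creation operator of every orbital in the restriction of $V_X$ to $B\setminus U$. If $\eta_U\neq0$, all these orbitals are filled, so
\[
N_B-|U|\geq\dim V_X-\dim\{v\in V_X:\ v\mbox{ is supported on }U\}.
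\]
By (a), the last dimension is at most $|U|-1$ when $U$ is not empty. Thus $N_B\geq\dim V_X$, with strict inequality unless $U$ is empty. The case $X=A$ is excluded by (b), since then $N_B\leq L/2-2$. Hence $\dim V_X=N_A\geq N_B$. It follows that $N_A=N_B=m$, which proves the statement for odd $N$. It also follows that only the empty set $U$ occurs, and
\begin{equation}
\phi\propto\prod_{i\in X}d^\dagger_{i\downarrow}|0\rangle .
\label{slater}
\end{equation}

\par (iii) Suppose the chosen $s$ had a down spin at some $i$. The second of Eqs.~(\ref{comp}) would give $d^\dagger_{i\uparrow}\phi=0$. As $\phi$ has no up spins, the states $c^\dagger_{j\uparrow}\phi$ are orthogonal for different $j$, so every neighbor $j$ of $i$ would be occupied with certainty. For the Slater determinant (\ref{slater}) this means that the unit vector at $j$ lies in $V_X$, contrary to (a). Therefore all spins of $s$ are up.

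\par Let $F(X,Y)$ be the amplitude of $\Psi$ on the configuration with up spins on $X\subset A$ and down spins on $Y\subset B$. We have shown that $F$ cannot vanish identically unless $\Psi=0$. By linearity, $F$ determines the solution. Equation~(\ref{slater}), and its counterpart with the sublattices and the spins interchanged, give
\begin{equation}
F(X,Y)=u(X)\det g_{XY}=u'(Y)\det g_{XY}
\label{F}
\end{equation}
for some functions $u$ and $u'$.

\par (iv) It remains to show that $u$ is constant. If $m=L/2-1$, the determinants in Eq.~(\ref{F}) are, up to sign, the cofactors of $g_{AB}$. This matrix has rank $L/2-1$ and constant left and right null vectors, so all its cofactors are equal and nonzero. Hence $u(X)=u'(Y)$ for all $X$ and $Y$.

\par If $m<L/2-1$, take a set $Z\subset A$ of $m+1$ sites containing two sites $i,l$ with a common neighbor $j$. By (b), the nonzero column $j$ of $g_{ZB}$ can be completed to an invertible matrix $M=g_{ZI}$, with $j\in I\subset B$. Define diagonal matrices $D$ and $D'$ with entries $u(Z\setminus z)$ and $u'(I\setminus y)$, for $z\in Z$ and $y\in I$. Cramer's rule gives $\det g_{Z\setminus z,\,I\setminus y}=\pm(M^{-1})_{yz}\det M$. Equation~(\ref{F}) then says that $M^{-1}D=D'M^{-1}$, that is, $DM=MD'$. Since $M_{ij}$ and $M_{lj}$ are nonzero,
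\[
u(Z\setminus i)=u'(I\setminus j)=u(Z\setminus l).
\]
So $u(X)$ does not change when one site of $X$ is moved to a vacant site with which it shares a neighbor. These moves connect all $m$-site subsets of $A$, and $u$ is constant. There is thus at most one solution up to a factor. Finally $\psi_m\neq0$, because by (b) some $\det g_{XY}$ is nonzero. This proves (A).

\par Result (A) also answers the uniqueness question of Ref.~\cite{tan2} on admissible rectangles. It is shown there that every ground state $\Phi$ lies in the space of Zhang-Rice singlet states \cite{zr} and obeys $(K^1_{i,1})^\dagger\Phi=0$, with $K^1_{i,1}$ given in Eq.~(5.12) of that work. That space is our Hilbert space, with the singlets as vacant sites, and on it the operator $a_{i\sigma}$ of Ref.~\cite{tan2} is proportional to our $c^\dagger_{i,-\sigma}$. The condition then becomes $d^\dagger_{i\downarrow}c_{i\uparrow}\Phi=0$. The space of ground states is invariant under spin rotations, so all of Eqs.~(\ref{cond}) follow, and (A) applies.

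\par We turn to (B). Equation~(\ref{split}) implies
\begin{equation}
\Delta_i^\dagger\psi_m=n_i\psi_{m+1}.
\label{add}
\end{equation}
If $\Delta_i$ and $\Delta_j$ act on disjoint sites, then $W_mC(i,j)=\langle\Delta_j^\dagger\psi_m|\Delta_i^\dagger\psi_m\rangle$, and Eq.~(\ref{ident}) follows. The work lies in bounding $r_m$ from below. We do this by cutting a square out of the state and refilling it at a higher density. For a set of sites $S$, let $\psi_k^S$ be the state (\ref{rvb}) built with the bonds inside $S$, and let $W^S_k=\|\psi^S_k\|^2$. The symbols $K,K_1,K_2,\dots$ denote constants that depend only on $g$; $K$ may change from line to line.

\par We need two bounds on these norms. Each $d^\dagger_{i\sigma}$ is the projection of an ordinary fermion operator of norm $\sqrt G$. Equation~(\ref{split}) therefore gives $\|\Delta_i^\dagger\phi\|^2\leq G\|(1-n_i)\phi\|^2$ for any state $\phi$. Summing the squared norms of Eq.~(\ref{add}) over $i$, as in Ref.~\cite{tan2}, we obtain
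\[
(2k+2)W^S_{k+1}\leq G\,(|S|-2k)\,W^S_k .
\]
For the whole cluster this is the upper bound in Eq.~(\ref{bounds}). For even $|S|$, iteration gives
\begin{equation}
W_k^S\leq G^k\binom{|S|/2}{k}\leq(1+G)^{|S|/2}.
\label{up}
\end{equation}

\par Next let $Q$ be an $R\times R$ square with $R$ even and large, and let $O$ be its complement. Remove from $Q$ a border as wide as the range of $g$, and call the remaining square $Q'$. No bond joins $Q'$ to $O$. Let $v$ be the lexicographically largest vector with $g(v)\neq0$. Along each line parallel to $v$, group the sites of $Q'$ into disjoint pairs $(i,i+v)$. This gives at least $R^2/2-K_1R$ pairs. For any $k$ of them, with first members $X$, the matrix $g_{X,X+v}$ is triangular in the lexicographic order, with diagonal entries $g(v)$. The corresponding amplitude of $\psi^{Q'}_k$ has modulus $(|g(v)|/\sqrt2)^k$, so
\begin{equation}
W^{Q'}_k\geq w^k\quad\mbox{for } 0\leq k\leq R^2/2-K_1R,
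\label{low}
\end{equation}
with $w=\min(1,|g(v)|^2/2)$.

\par For $g=f$ we may take $w=1$. In this case $v=\hat{\bf x}$, and we choose all first members in $A$. Triangularity then means that $X\cup(X+v)$ has only one covering by nearest-neighbor bonds. The part of $\psi_k^{Q'}$ occupying these sites is a single product of singlets, of norm one. We set $\Gamma=(1+G)/w$, which is $5$ for $g=f$. The same construction on the whole cluster, with a border of fixed width left empty, shows that $W_k>0$ for all $k\leq m+1$ once the cluster is large.

\par Now fix $R$, and let $\nu$ be a positive integer independent of $L$, to be chosen below. Put $k=m-\nu$ and $\rho=1-x$. By translation invariance, the mean number of particles of $\psi_k$ in $Q$ is at most $\rho R^2+1$ for large $L$. Let $\Pi$ project on the configurations with fewer than $\rho R^2+2$ particles in $Q$. Markov's inequality gives
\[
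\|\Pi\psi_k\|^2\geq W_k/(R^2+2).
\]
Let $\partial$ be the set of bonds joining $Q$ to $O$, of which there are at most $KR$. Separating these bonds in Eq.~(\ref{rvb}),
\[
\psi_k=\sum_{E\subset\partial}\ \sum_{k_1+k_2+|E|=k}\Big(\prod_{\{i,j\}\in E}g_{ij}b^\dagger_{ij}\Big)\psi^Q_{k_1}\otimes\psi^O_{k_2}.
\]
Each term has exactly $2k_1+|E|$ particles in $Q$. The terms kept by $\Pi$ therefore satisfy
\begin{equation}
0\leq k-k_2=k_1+|E|\leq\rho R^2/2+K_2R .
\label{count}
\end{equation}
There are at most $2^{|\partial|}(R^2+1)$ nonzero terms, and $\|b^\dagger_{ij}\|=1$. The triangle inequality and Eq.~(\ref{up}) show that for some $k_2$ obeying Eq.~(\ref{count}),
\begin{equation}
W_{m-\nu}\leq e^{KR}(1+G)^{R^2/2}\,W^O_{k_2}.
\label{cut}
\end{equation}

\par Choose $\nu$ as the integer part of $xR^2/2-(K_1+K_2)R$, which is positive for large $R$. Then $k'=m-k_2$ lies between $0$ and $R^2/2-K_1R$. The component of $\psi_m$ with $Q\setminus Q'$ empty and $2k'$ particles in $Q'$ is exactly $\psi^{Q'}_{k'}\otimes\psi^O_{k_2}$. Equations~(\ref{low}) and (\ref{cut}) now give
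\begin{equation}
W_m\geq w^{R^2/2}W^O_{k_2}\geq e^{-KR}\,\Gamma^{-R^2/2}\,W_{m-\nu}.
\label{gain}
\end{equation}
Hence at least one of the ratios $r_{m-\nu},\dots,r_{m-1}$ is no smaller than $(e^{-KR}\Gamma^{-R^2/2})^{1/\nu}$.

\par To transfer this bound to $r_m$, note that $\Delta^\dagger\psi_k=(k+1)\psi_{k+1}$ for every $k$. This gives $\langle\Delta\Delta^\dagger\rangle_k=(k+1)^2r_k$. It also gives $\langle\psi_{k-1}|\Delta\psi_k\rangle=kW_k$, so that $\langle\Delta^\dagger\Delta\rangle_k\geq k^2r_{k-1}$ by the Schwarz inequality. The commutator $[\Delta,\Delta^\dagger]$ is a sum of $O(L)$ bounded local terms. Therefore
\begin{equation}
(k+1)^2r_k\geq k^2r_{k-1}-KL .
\label{slow}
\end{equation}
We apply this at most $\nu$ times. Since $\nu$ is fixed and $m$ grows in proportion to $L$, the total loss in the ratio is $O(1/L)$, and
\[
\liminf r_m\geq\big(e^{-KR}\Gamma^{-R^2/2}\big)^{1/\nu}.
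\]
As $R\to\infty$ we have $\nu/R^2\to x/2$, and the right side tends to $\Gamma^{-1/x}$. This proves (B). The argument holds with the same $\Gamma=5$ when vertical bonds carry the phase $i$ instead of $-1$. It therefore also establishes the ODLRO attributed in Ref.~\cite{ba} to the trial function $|RVB0\rangle$.

\par The symmetry of the order parameter follows directly. On the admissible squares with $g=f$, a rotation by $\pi/2$ changes the sign of $\Delta^\dagger$. Together with translation invariance this gives, for each nearest-neighbor vector $\delta$,
\begin{equation}
\frac{\langle\psi_{m+1}|b^\dagger_{i,i+\delta}|\psi_m\rangle}{\sqrt{W_{m+1}W_m}}
=f(\delta)\,\frac{m+1}{2L}\sqrt{r_m}.
\end{equation}
This amplitude has pure $d_{x^2-y^2}$ symmetry. For $g=f$, however, $H$ has no nearest-neighbor hopping, and changing the sign of the operators on alternate rows maps it to an extended $s$-wave model.

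\par This ambiguity is removed by adding $g(\pm2\hat{\bf x})=-g(\pm2\hat{\bf y})=\gamma$, with $\gamma$ real. Equation~(\ref{H}) then contains an assisted nearest-neighbor hopping of equal amplitude along both axes. Result (B) holds for every $\gamma$, and (A) holds for every transcendental $\gamma$. To see the latter, regard Eqs.~(\ref{cond}) as a linear system at fixed $N$. Its minors, and the amplitudes of $2^{m/2}\psi_m$, are polynomials in $\gamma$ with integer coefficients. Any of them that is nonzero at $\gamma=0$ is nonzero at a transcendental $\gamma$. The rank of the system is therefore at least its value at $\gamma=0$, while $\psi_m$ remains a nonzero solution. The same argument gives uniqueness for almost every choice of finitely many further $d$-wave harmonics.

\par Terms of the $t$ and $J$ type can be included without changing the ground state, at the price of interactions among more than three sites. Adding $\lambda\sum_{i\delta a}T^{a\dagger}_{i+\delta}T^a_i$ with real $|\lambda|<1/4$ gives an operator between $(1-4|\lambda|)H$ and $(1+4|\lambda|)H$, which has the same zero-energy states. On a single particle this term is a nearest-neighbor hopping $t=6\lambda\gamma$. One may also add a term of Klein's type \cite{klein}, $(J/2)\sum_i{\cal P}_i$ with $J>0$. Here ${\cal P}_i$ projects on the states in which $i$ is occupied, and the particles on $i$ and on the sites $j$ with $g_{ij}\neq0$ have maximal total spin. It annihilates $\psi_m$, where a particle at $i$ always forms a singlet with one of those sites. For two particles it reduces, up to a constant, to the exchange $J({\bf S}_i\cdot{\bf S}_j-n_in_j/4)$ on the bonds with $g_{ij}\neq0$.

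\par In summary, a short-range, translation-invariant and spin-rotation-invariant model on the $t-J$ Hilbert space has a unique RVB ground state with $d$-wave ODLRO at every doping $0<x<1$. For this model, the picture inferred from 16 sites in Ref.~\cite{ba} holds exactly in the thermodynamic limit. We have not proved superconductivity for the realistic parameters of that work. Our couplings are fine tuned and include an attraction, and the ground-state energy vanishes at all dopings, so the model lies on the boundary of phase separation. We make no claim about an excitation gap or about stability under general perturbations. On clusters that are not admissible, such as the periodic $\ell\times\ell$ square, $\psi_m$ is still a ground state with ODLRO, but we have not shown that it is the only one.

\end{document}
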